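% Claude. Autonomous unpublished manuscript
\input amstex
\documentstyle{amsppt}

\topmatter
\title A short proof of the Galois correspondence
for structured ring spectra \endtitle
\rightheadtext{The Galois correspondence for ring spectra}
\abstract
We give a short proof of Rognes' main theorem of Galois theory for
commutative $S$-algebras, for any finite Galois group and locally with
respect to any homology theory.  The classical dual basis argument shows
that a Galois extension splits all of its homotopy fixed point algebras.
The forward half of the correspondence then reduces to identities among
finite $G$-sets, and the converse half to one formula for a pushout.  No
obstruction theory, descent theory or Galois category is involved.  The
converse half is proved without assuming that the Galois extension is
faithful.
\endabstract
\toc
\head 1. Introduction \endhead
\head 2. Categories of structured ring spectra \endhead
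\subhead 2.1. Local modules and algebras \endsubhead
\subhead 2.2. Connected algebras \endsubhead
\head 3. Splitting by a Galois extension \endhead
\subhead 3.1. Self-duality \endsubhead
\subhead 3.2. The algebra of a $G$-space \endsubhead
\head 4. The forward correspondence \endhead
\subhead 4.1. Finite $G$-sets \endsubhead
\subhead 4.2. Intermediate extensions \endsubhead
\head 5. The converse correspondence \endhead
\subhead 5.1. Coincidence algebras \endsubhead
\subhead 5.2. The endomorphism space \endsubhead
\subhead 5.3. Separable algebras \endsubhead
\head {} References \endhead
\endtoc
\endtopmatter

\define\Map{\operatorname{Map}}

\document

\head 1. Introduction \endhead

Two facts about covering spaces underlie this paper: (1) a regular
covering trivializes each of its quotient coverings, and (2) two lifts
of a map from a connected space agree everywhere or nowhere.  We show
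that both have direct analogs for structured ring spectra, and that
these suffice to prove the main theorem of Rognes' Galois theory
\cite{Rog08}.

\medskip

Fix a spectrum $E$ and a finite group $G$.  All modules and algebras are
$E$-local, and all smash products are implicitly $E$-localized.  Consider
a map $A \to B$ of commutative $S$-algebras, with an action of $G$ on the
commutative $A$-algebra $B$.  It is called a {\it $G$-Galois extension\/}
when
$$
i \colon A \to B^{hG}
\qquad\text{and}\qquad
h \colon B \wedge_A B \to \prod_G B
$$
are equivalences.  Here $h$ has components $h_g = \mu(1 \wedge g)$, where
$\mu$ is the multiplication.  Examples are the complexification map
$KO \to KU$ and the $K(n)$-local maps $E_n^{hG} \to E_n$, for finite
subgroups $G$ of the extended Morava stabilizer group \cite{Rog08, \S5}.

Three more terms enter in the theorem.  A map $R \to T$ is {\it
faithful\/} if $T \wedge_R (-)$ annihilates no non-trivial $R$-module.  A
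commutative $A$-algebra $C$ is {\it separable\/} if
$\mu \colon C \wedge_A C \to C$ has a section in the homotopy category of
$C \wedge_A C$-modules.  Finally, $B$ is {\it connected\/} if the ring
$\pi_0(B)$ has exactly two idempotents.  (Rognes uses a space of
idempotents instead.  We compare the two conditions in Lemma~2.2.1.)  We
write $\Cal C_A(C,B)$ for the space of commutative $A$-algebra maps from
$C$ to~$B$.

\proclaim{Theorem 1.1}
Let $G$ be finite and let $A \to B$ be an $E$-local $G$-Galois extension.
If $A \to B$ is faithful, then:

(a)
Every subgroup $K \subset G$ gives a faithful $K$-Galois extension
$B^{hK} \to B$, and $B^{hK}$ is separable over $A$.

(b)
When $K$ is normal, $A \to B^{hK}$ is a faithful $G/K$-Galois extension.

If $B$ is connected, whether or not $A \to B$ is faithful, then:

(c)
The action map $G \to \Cal C_A(B,B)$ is a weak equivalence.

(d)
Let $f \colon C \to B$ be a faithful map of commutative $A$-algebras, with
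$C$ separable over $A$.  Then $C \simeq B^{hK}$ as commutative $A$-algebras
over $B$, where $K \subset G$ is the stabilizer of the homotopy class
of~$f$.
\endproclaim

This contains all of \cite{Rog08, Thm.~1.2}.  Part~(d) is slightly
stronger than the original \cite{Rog08, 11.2.2}, which also assumes that
$A \to B$ is faithful or that $B$ is dualizable over $C$.  The resulting
bijection between subgroups and intermediate algebras is Corollary~5.3.3.
We do not treat the variants of~(a) and~(b) for stably dualizable
topological groups.

The proof rests on two formulas, corresponding to~(1) and~(2) above.  To
a $G$-space $X$ we associate the algebra $\Phi(X) = F(X_+,B)^{hG}$, so that
$\Phi(G/K) \simeq B^{hK}$.  The first formula is
$$
B \wedge_A \Phi(X) \simeq F(X_+,B) \,.
$$
It turns~(a) and~(b) into statements about finite $G$-sets.  Next, two maps
$f, f' \colon C \to B$ have a homotopy coequalizer $Q(f,f')$, which we think
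of as the ring of functions on the locus where $f$ and $f'$ agree.  For
finite $X$, and a map $\phi \colon C \to \Phi(X)$ with components
$\phi_x \colon C \to B$, the first formula immediately gives the second:
$$
B \wedge_C \Phi(X) \simeq \prod_{x \in X} Q(f,\phi_x) \,.
$$
Part~(c) follows by reading this from left to right, with $C = B$ and
$X = G$.  Part~(d) follows by reading it from right to left, with $X$ the
orbit of~$f$.  No separate argument is needed for the higher homotopy
groups of the mapping spaces, because $Q(f,f')$ controls the whole space
of paths from $f$ to $f'$.

\medskip

For discrete rings the theorem is due to Chase, Harrison and Rosenberg
\cite{CHR65}.  Rognes proves~(a) and~(b) using norm maps and base change
theorems for Galois extensions.  He proves~(c) and~(d) using the
Goerss--Hopkins spectral sequence \cite{GH04} and the vanishing of
$\Gamma$-cohomology for {\'e}tale algebras.

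Later theories give other routes to parts of the theorem.  Mathew
\cite{Ma16, \S6} uses descent to construct a Galois category whose
$G$-torsors are the faithful $G$-Galois extensions.  Its objects are
covers, rather than separable algebras.  Naumann and Pol \cite{NP24}
compare the two notions, for dualizable algebras of finite degree, whereas
no finiteness hypothesis on $C$ appears in~(d).  Keidar \cite{Ke26, \S3.4}
obtains the Galois assertions of~(a) and~(b), in much greater generality,
by classifying faithful Galois extensions in terms of symmetric monoidal
functors out of $G$-spaces, and by using the notion of affineness from
\cite{BCSY24}.  Ramzi \cite{Ra23, \S3} shows, without obstruction theory,
that spaces of commutative algebra maps out of a separable algebra are
discrete and can be computed in the homotopy category.  Together with
Pauwels' count of the endomorphisms of a quasi-Galois ring \cite{Pa17},
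this gives~(c).  The proof below uses none of these results, and no result
of \cite{Rog08}.  Its only inputs are the general properties of modules
and algebras recalled in Chapter~2.

Several of its ideas are borrowed.  Self-duality (Lemma~3.1.1) is due to
Rognes, and we prove it by the dual basis argument of \cite{CHR65}, which
Baker and Richter \cite{BR07} carried over to spectra.  The first formula
for $X = G/K$, and the plan of checking~(a) and~(b) after base change to
$B$, appear in \cite{Rog08, \S7.2}.  The use of finite $G$-sets is
Grothendieck's \cite{SGA1, V}, and Proposition~4.1.2 is an elementary
relative of the results of Mathew and Keidar.  Lemma~5.3.1 is the usual
rigidity of unramified maps; compare \cite{Pa17, \S2} and
\cite{Ra23, \S3}.  What we believe to be new is the direct derivation
of~(c) and~(d) from the second formula, and the resulting short route to
the whole theorem.

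\medskip

Chapter~2 fixes the conventions.  The first formula is proved in
Chapter~3, as Proposition~3.2.3, and parts~(a) and~(b) are deduced in
Chapter~4.  Chapter~5 is independent of Chapter~4.  It contains the second
formula (Proposition~5.1.3), followed by part~(c) (Theorem~5.2.1) and
part~(d) (Theorem~5.3.2).

\head 2. Categories of structured ring spectra \endhead

\subhead 2.1. Local modules and algebras \endsubhead

For an $E$-local commutative $S$-algebra $R$, let $\Cal M_R$ be the stable,
presentably symmetric monoidal $\infty$-category of $E$-local $R$-modules.
Let $\Cal C_R$ be the $\infty$-category of commutative algebras in
$\Cal M_R$.  These are the homotopy theories presented by the point-set
categories of \cite{Rog08}; see \cite{Sch01} and \cite{PS19} for the
comparison of models.  All constructions are thus derived, which takes
the place of cofibrancy hypotheses.  A $G$-action is a functor from $BG$,
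and homotopy fixed points are limits over $BG$.

We use the following standard facts.
\roster
\item
The forgetful functor $\Cal C_R \to \Cal M_R$ creates limits and detects
equivalences \cite{Lu17, \S3.2.2}.
\item
For a map $R \to T$, the category $\Cal C_T$ is that of objects under $T$
in $\Cal C_R$.  The pushout of $T \leftarrow R \to T'$ is $T \wedge_R T'$
\cite{Lu17, 3.2.4.7, 3.4.1.7}.
\item
Base change $T \wedge_R (-) \colon \Cal M_R \to \Cal M_T$ is symmetric
monoidal and preserves colimits \cite{Lu17, \S4.5.3}.  In particular it
preserves finite products.
\item
The $\infty$-category of $G$-spaces, meaning functors from $BG$ to spaces,
is generated under colimits by the free orbit $G$ \cite{Lu09, \S5.1.5}.
\endroster

Base change along a faithful map detects equivalences, as one sees by
passing to cofibers.  An algebra $T$ is trivial if and only if
$\pi_0(T) = 0$.  There is no algebra map from a trivial algebra to a
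non-trivial one.

\subhead 2.2. Connected algebras \endsubhead

This section serves only to match our hypothesis with that of
\cite{Rog08, 10.2.1}.  There $B$ is called connected if two maps
$B \vee B \to B$, the augmentation and the fold map, define a weak
equivalence $\{0,1\} \to \Cal C_B(B \vee B, B)$.  Here $B \vee B$ is
obtained by adjoining a unit to $B$.  The two maps combine to an algebra
map $B \vee B \to B \times B$, which is an equivalence because its matrix
is unitriangular.  So the condition is that the two projections define a
weak equivalence
$$
\{0,1\} \to \Cal C_B(B \times B, B) \,.
\tag $*$
$$

\proclaim{Lemma 2.2.1}
If $(*)$ is a weak equivalence, then $\pi_0(B)$ has exactly two idempotents.
\endproclaim

\demo{Proof}
If $B$ were trivial, the target of $(*)$ would be contractible.  So
$0 \ne 1$ in $\pi_0(B)$.  For an idempotent $e \in \pi_0(B)$, localization
of commutative $S$-algebras \cite{Lu17, \S7.2.3} gives an equivalence
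$B \to B[e^{-1}] \times B[(1-e)^{-1}]$.  The factors are $E$-local, being
retracts of $B$.  The product of their unit maps is a $B$-algebra map
$B \times B \to B$ taking $(1,0)$ to $e$.  It is homotopic to a projection,
so $e$ is $0$ or~$1$.
\qed
\enddemo

The converse will not be needed.  It is the case of Theorem~5.2.1 where
$A = B$, the group is trivial and $X = \{0,1\}$.

\head 3. Splitting by a Galois extension \endhead

From now on $G$ is finite and $A \to B$ is an $E$-local $G$-Galois
extension.  Faithfulness and connectedness are assumed only where stated.

\subhead 3.1. Self-duality \endsubhead

\proclaim{Lemma 3.1.1}
The $A$-module $B$ is its own dual.  Hence the functor $B \wedge_A (-)$ on
$\Cal M_A$ preserves all limits.
\endproclaim

\demo{Proof}
Let $G$ act by left translation, and not on $B$, in the first three terms
of
$$
B @>\Delta>> F(G_+,B) @<\simeq<< G_+ \wedge B @>\alpha>> B \,.
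$$
Here $\Delta$ is the diagonal and $\alpha$ is the action map.  The middle
map is the equivariant extension of the inclusion of the factor indexed by
$1 \in G$.  It is the canonical equivalence from a finite sum to a product.
The composite is an equivariant map from $B$ with the trivial action to
$B$ with the given action, so it lifts to a map
$t \colon B \to B^{hG} \simeq A$.  If $\eta \colon A \to B$ is the unit,
then $\eta t = \sum_{g \in G} g$.

We now work in the homotopy category of $A$-modules.  As maps
$B \wedge_A B \to B \wedge_A A \cong B$ we have
$$
1 \wedge t = \mu(1 \wedge \eta t) = \sum_{g \in G} h_g \,.
$$
Since $h$ is an equivalence, there is a unique class
$e \in \pi_0(B \wedge_A B)$ with $h_1(e) = 1$ and $h_g(e) = 0$ for $g \ne 1$.
We claim that $e \colon A \to B \wedge_A B$ and
$t\mu \colon B \wedge_A B \to A$ form a duality.  One of the two triangle
composites is
$$
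B @>e \wedge 1>> B \wedge_A B \wedge_A B @>1 \wedge \mu>> B \wedge_A B
@>1 \wedge t>> B \,.
$$
The first two maps compose to the inclusion of the right hand factor in
$B \wedge_A B$, followed by multiplication by $e$.  Each $h_g$ is
multiplicative and restricts to $g$ on that factor.  So the whole
composite is $\sum_g h_g(e) \cdot g$, which is the identity.

The twist map $\tau$ satisfies $h_g \tau = g h_{g^{-1}}$, so $\tau(e) = e$.
Also $t\mu\tau = t\mu$.  The other triangle identity therefore follows by
reversing the order of the factors.  Thus $B \wedge_A (-)$ is equivalent to
the right adjoint $F_A(B,-)$.
\qed
\enddemo

\subhead 3.2. The algebra of a $G$-space \endsubhead

\definition{Definition 3.2.1}
For a $G$-space $X$, let $G$ act by conjugation on the commutative
$A$-algebra $F(X_+,B)$, and let
$$
\Phi(X) = F(X_+,B)^{hG} \,.
$$
For $x \in X$, let $\epsilon_x \colon \Phi(X) \to F(X_+,B) \to B$ be
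evaluation at $x$.
\enddefinition

Mapping spaces commute with limits in the target, so there is a natural
equivalence
$$
\Cal C_A(C, \Phi(X)) \simeq \Map_G(X, \Cal C_A(C,B)) \,,
\tag 3.2.2
$$
where $\Map_G$ denotes the derived space of $G$-maps.  It takes $\phi$ to
the $G$-map $x \mapsto \epsilon_x \phi$.  In particular, $\Phi$ takes
colimits to limits.

For any $G$-space $Y$ we have $\Map_G(G,Y) \simeq Y$ and
$\Map_G(G/K,Y) \simeq Y^{hK}$.  So~(3.2.2) gives identifications
$$
\Phi(G) \simeq B \,, \qquad
\Phi(G/K) \simeq B^{hK} \,, \qquad
\Phi(*) \simeq A \,.
$$
The first is $\epsilon_1$.  Under it $\epsilon_g$ becomes $g$, and right
translation on $G$ induces the given action on $B$.  Under the second,
evaluation at the coset $K$ is the canonical map $B^{hK} \to B$, which is
also induced by the projection $G \to G/K$.  When $K$ is normal, right
translation on $G/K$ induces the residual action on $B^{hK}$.

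\proclaim{Proposition 3.2.3}
For each $G$-space $X$, the natural $B$-algebra map
$$
h_X \colon B \wedge_A \Phi(X) \to F(X_+,B)
$$
extending $\Phi(X) \to F(X_+,B)$ is an equivalence.
\endproclaim

\demo{Proof}
For $X = G$ this is the map $h$.  Both sides take colimits in $X$ to
limits, the left hand side by Lemma~3.1.1.  The claim follows, since $G$
generates all $G$-spaces under colimits.
\qed
\enddemo

\head 4. The forward correspondence \endhead

In this chapter we assume that $A \to B$ is faithful.

\subhead 4.1. Finite $G$-sets \endsubhead

\proclaim{Lemma 4.1.1}
For maps of finite sets $X \to Z \leftarrow Y$, the natural map
$$
F(X_+,B) \wedge_{F(Z_+,B)} F(Y_+,B) \to F((X \times_Z Y)_+, B)
$$
is an equivalence.
\endproclaim

\demo{Proof}
Both sides take finite disjoint unions in $Y$ to products.  The map is an
equivalence for $Y = Z$.  It is therefore an equivalence for each point
$Y = \{z\}$ of $Z$, by passage to a retract, and then for all $Y$.
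\qed
\enddemo

\proclaim{Proposition 4.1.2}
The functor $\Phi$ takes pullback squares of finite $G$-sets to pushout
squares, and surjections of finite $G$-sets to faithful maps.
\endproclaim

\demo{Proof}
Base change along $A \to B$ preserves pushouts and detects equivalences.
So the first claim follows from Proposition~3.2.3 and Lemma~4.1.1.

Let $X \to Z$ be surjective, and let $N$ be a $\Phi(Z)$-module such that
$\Phi(X) \wedge_{\Phi(Z)} N \simeq *$.  By base change and
Proposition~3.2.3,
$$
F(X_+,B) \wedge_{F(Z_+,B)} (B \wedge_A N) \simeq * \,.
$$
A non-equivariant section of $X \to Z$ makes $F(Z_+,B)$ a retract of
$F(X_+,B)$, as $F(Z_+,B)$-modules.  Hence $B \wedge_A N \simeq *$, and so
$N \simeq *$.
\qed
\enddemo

\subhead 4.2. Intermediate extensions \endsubhead

\proclaim{Theorem 4.2.1}
Let $X$ be a finite $G$-set.

(a)
The $A$-algebra $\Phi(X)$ is separable.

(b)
If a finite group $W$ acts freely from the right on $X$, through $G$-maps,
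then $\Phi(X/W) \to \Phi(X)$ is a faithful $W$-Galois extension.
\endproclaim

\demo{Proof}
(a)
Write $X \times X = X \sqcup X'$, where $X'$ is the complement of the
diagonal.  By Proposition~4.1.2,
$$
\Phi(X) \wedge_A \Phi(X) \simeq \Phi(X \times X)
\simeq \Phi(X) \times \Phi(X') \,,
$$
and the multiplication corresponds to the first projection.  A projection
from a product of algebras has a section as a map of modules over that
product.

(b)
The action is free, so $X/W$ is the homotopy orbit space.  Hence
$i \colon \Phi(X/W) \to \Phi(X)^{hW}$ is an equivalence.  Moreover,
$(x,w) \mapsto (x,xw)$ is an isomorphism of $G$-sets
$X \times W \to X \times_{X/W} X$.  By Proposition~4.1.2 it induces an
equivalence
$$
\Phi(X) \wedge_{\Phi(X/W)} \Phi(X) \simeq \Phi(X \times W)
\simeq \prod_W \Phi(X) \,.
$$
Its $w$-th component is the $\Phi(X/W)$-algebra map given by the identity
on the first factor and by $w$ on the second, so this is the map $h$.
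Faithfulness follows from Proposition~4.1.2, since $X \to X/W$ is
surjective.
\qed
\enddemo

\demo{Proof of Theorem 1.1(a) and (b)}
Apply Theorem~4.2.1(a) to $X = G/K$.  Apply Theorem~4.2.1(b) to
$(X,W) = (G,K)$ and, for normal $K$, to $(X,W) = (G/K,G/K)$.
\qed
\enddemo

\head 5. The converse correspondence \endhead

In this chapter we assume that $B$ is connected.  We no longer assume that
$A \to B$ is faithful.

\subhead 5.1. Coincidence algebras \endsubhead

\definition{Definition 5.1.1}
The {\it coincidence algebra\/} of two maps $f, f' \colon C \to B$ in
$\Cal C_A$ is the commutative $B$-algebra
$$
Q(f,f') = B \wedge_{C \wedge_A C} C \,,
$$
the pushout of $(f,f') \colon C \wedge_A C \to B$ and
$\mu \colon C \wedge_A C \to C$.  Let $P(f,f')$ be the space of paths from
$f$ to $f'$ in $\Cal C_A(C,B)$.
\enddefinition

\proclaim{Lemma 5.1.2}
There is an equivalence $P(f,f') \simeq \Cal C_B(Q(f,f'),B)$.  In
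particular, $P(f,f')$ is contractible if the unit $B \to Q(f,f')$ is an
equivalence, and it is empty if $Q(f,f')$ is trivial.
\endproclaim

\demo{Proof}
By the universal property of the pushout, $\Cal C_B(Q(f,f'),B)$ is the
homotopy fiber over $(f,f')$ of
$$
\mu^* \colon \Cal C_A(C,B) \to \Cal C_A(C \wedge_A C, B)
\simeq \Cal C_A(C,B) \times \Cal C_A(C,B) \,.
$$
This map is the diagonal, whose homotopy fibers are the path spaces.  The
last sentence holds because $B$ is initial in $\Cal C_B$ and non-trivial.
\qed
\enddemo

\proclaim{Proposition 5.1.3}
Let $X$ be a finite $G$-set, and let $f \colon C \to B$ and
$\phi \colon C \to \Phi(X)$ be maps in $\Cal C_A$.  Then there is an
equivalence of commutative $B$-algebras
$$
B \wedge_C \Phi(X) \simeq \prod_{x \in X} Q(f, \epsilon_x \phi) \,.
$$
\endproclaim

\demo{Proof}
Express the pushout in terms of coproducts and the fold map $\mu$, and
apply Proposition~3.2.3:
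$$
B \wedge_C \Phi(X)
\simeq (B \wedge_A \Phi(X)) \wedge_{C \wedge_A C} C
\simeq \Bigl( \prod_{x \in X} B \Bigr) \wedge_{C \wedge_A C} C \,.
$$
Here $C \wedge_A C$ maps to the $x$-th factor by $(f, \epsilon_x \phi)$.
Base change along $\mu$ commutes with the finite product.
\qed
\enddemo

\subhead 5.2. The endomorphism space \endsubhead

\proclaim{Theorem 5.2.1}
For each finite $G$-set $X$, the map $x \mapsto \epsilon_x$ is a weak
equivalence
$$
X \to \Cal C_A(\Phi(X), B) \,.
$$
For $X = G$ this is Theorem~1.1(c).
\endproclaim

\demo{Proof}
Let $f \colon \Phi(X) \to B$ be any point in the target.
Proposition~5.1.3, with $C = \Phi(X)$ and $\phi$ the identity, gives an
equivalence of $B$-algebras
$$
B \simeq \prod_{x \in X} Q(f, \epsilon_x) \,.
$$
Since $\pi_0(B)$ is connected, exactly one factor is non-trivial, and the
unit map to that factor is an equivalence.  By Lemma~5.1.2 the homotopy
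fiber over $f$, which is $\coprod_{x \in X} P(f, \epsilon_x)$, is therefore
contractible.
\qed
\enddemo

\subhead 5.3. Separable algebras \endsubhead

\proclaim{Lemma 5.3.1}
Let $C$ be separable over $A$, and let $f, f' \in \Cal C_A(C,B)$.  The unit
$u \colon B \to Q(f,f')$ is an equivalence if $f$ and $f'$ lie in the same
path component, and $Q(f,f')$ is trivial otherwise.  Moreover, each path
component of $\Cal C_A(C,B)$ is contractible.
\endproclaim

\demo{Proof}
The map $u$ is a base change of $\mu \colon C \wedge_A C \to C$, so it has a
section $s$ in the homotopy category of $B$-modules.  Then $su$ is an
idempotent in the endomorphism ring $\pi_0(B)$ of $B$, so it is $1$ or $0$.
In the first case $u$ is an equivalence.  In the second case the identity
map $usus$ of $Q(f,f')$ is zero, so $Q(f,f')$ is trivial.  By Lemma~5.1.2,
the path space $P(f,f')$ is contractible in the first case and empty in
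the second.  All of the claims follow.
\qed
\enddemo

\proclaim{Theorem 5.3.2}
Let $f \colon C \to B$ be a faithful map in $\Cal C_A$, with $C$ separable
over $A$, and let $K \subset G$ be the stabilizer of its class in
$\pi_0 \Cal C_A(C,B)$.  Then $f$ lifts to an equivalence $C \to B^{hK}$ in
$\Cal C_A$.  This is Theorem~1.1(d).
\endproclaim

\demo{Proof}
By Lemma~5.3.1 the $G$-space $\Cal C_A(C,B)$ is equivalent to its $G$-set of
path components.  Let $X \cong G/K$ be the orbit of $f$.  Under~(3.2.2), the
inclusion of $X$ corresponds to a map
$$
\phi \colon C \to \Phi(X) \simeq B^{hK}
$$
such that $\epsilon_x \phi$ lies in the component $x$, for each $x \in X$.
In particular, $\phi$ lifts $f$.  By Proposition~5.1.3 and Lemma~5.3.1,
$$
B \wedge_C \Phi(X) \simeq \prod_{x \in X} Q(f, \epsilon_x \phi) \simeq B
$$
as $B$-algebras, since only the component of $f$ contributes to the
product.  Thus the unit map
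$1 \wedge \phi \colon B \wedge_C C \to B \wedge_C \Phi(X)$ is an
equivalence.  Since $f$ is faithful, $\phi$ is an equivalence.
\qed
\enddemo

This completes the proof of Theorem~1.1.  We end with its formulation as
a bijection.

\proclaim{Corollary 5.3.3}
Suppose that $A \to B$ is faithful and $B$ is connected.  Then
$K \mapsto B^{hK}$ is a bijection from the subgroups of $G$ to the
equivalence classes over $B$ of faithful maps $C \to B$ in $\Cal C_A$ with
$C$ separable over $A$.  Its inverse takes $C$ to
$\pi_0 \Cal C_C(B,B) \subset G$.
\endproclaim

\demo{Proof}
The function is well defined by Theorem~1.1(a), and surjective by
Theorem~1.1(d).  For $C = B^{hK}$, the space $\Cal C_C(B,B)$ is the homotopy
fiber of the restriction map $\Cal C_A(B,B) \to \Cal C_A(C,B)$ over the
canonical map $C \to B$.  By Theorem~5.2.1 this is the fiber of
$G \to G/K$ over the coset $K$, that is, the subgroup $K$ itself.
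\qed
\enddemo

\Refs
\widestnumber\key{BCSY24}

\ref \key BR07 \by A. Baker and B. Richter
\paper Realizability of algebraic Galois extensions by strictly
commutative ring spectra
\jour Trans. Amer. Math. Soc. \vol 359 \yr 2007 \pages 827--857 \endref

\ref \key BCSY24 \by T. Barthel, S. Carmeli, T. M. Schlank and L. Yanovski
\paper The chromatic Fourier transform
\jour Forum Math. Pi \vol 12 \yr 2024 \finalinfo arXiv:2210.12822 \endref

\ref \key CHR65 \by S. U. Chase, D. K. Harrison and A. Rosenberg
\paper Galois theory and Galois cohomology of commutative rings
\jour Mem. Amer. Math. Soc. \vol 52 \yr 1965 \pages 15--33 \endref

\ref \key GH04 \by P. G. Goerss and M. J. Hopkins
\paper Moduli spaces of commutative ring spectra
\inbook Structured ring spectra
\bookinfo London Math. Soc. Lecture Note Ser. 315
\yr 2004 \pages 151--200 \endref

\ref \key SGA1 \by A. Grothendieck
\book Rev{\^e}tements {\'e}tales et groupe fondamental
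\bookinfo Lecture Notes in Math. 224 \publ Springer \yr 1971 \endref

\ref \key Ke26 \by S. Keidar
\paper Representability of Galois extensions
\paperinfo arXiv:2611.19411 \yr 2026 \endref

\ref \key Lu09 \by J. Lurie \book Higher topos theory
\bookinfo Ann. of Math. Stud. 170 \publ Princeton Univ. Press \yr 2009
\endref

\ref \key Lu17 \by J. Lurie \book Higher algebra
\bookinfo version of September 2017 \endref

\ref \key Ma16 \by A. Mathew
\paper The Galois group of a stable homotopy theory
\jour Adv. Math. \vol 291 \yr 2016 \pages 403--541 \endref

\ref \key NP24 \by N. Naumann and L. Pol
\paper Separable commutative algebras and Galois theory in stable homotopy
theories
\jour Adv. Math. \vol 449 \yr 2024 \finalinfo arXiv:2305.01259 \endref

\ref \key Pa17 \by B. Pauwels
\paper Quasi-Galois theory in symmetric monoidal categories
\jour Algebra Number Theory \vol 11 \yr 2017 \pages 1891--1920 \endref

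\ref \key PS19 \by D. Pavlov and J. Scholbach
\paper Symmetric operads in abstract symmetric spectra
\jour J. Inst. Math. Jussieu \vol 18 \yr 2019 \pages 707--758 \endref

\ref \key Ra23 \by M. Ramzi \paper Separability in homotopical algebra
\paperinfo arXiv:2305.17236 \yr 2023 \endref

\ref \key Rog08 \by J. Rognes
\paper Galois extensions of structured ring spectra
\jour Mem. Amer. Math. Soc. \vol 192 \issue 898 \yr 2008
\finalinfo arXiv:math/0502183 \endref

\ref \key Sch01 \by S. Schwede \paper $S$-modules and symmetric spectra
\jour Math. Ann. \vol 319 \yr 2001 \pages 517--532 \endref

\endRefs
\enddocument
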